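# On Regular Unboundedness Properties of VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known procedures for selective unboundedness of vector addition systems with states (VASS) check that a fixed number of quantities can be made large. Cost automata and logics with the unbounding quantifier express much more, for instance that each of arbitrarily many phases of a run is long while other phases stay short. We show that such properties are decidable for VASS. Emptiness of the product of a VASS with an ωBS-automaton is ExpSpace-complete, and so is the variant with uniform bounds. Hence VASS can be model checked against weak MSO with the unbounding quantifier, and against Prompt LTL. We also prove that boundedness of any regular cost function is decidable over the reachability language of a VASS.

## 1 Introduction

**Selective unboundedness.** Finiteness of the reachability set of a VASS is decidable [KM69] and ExpSpace-complete [Lip76, Rac78]. Demri [Dem10] observed that many verification questions ask instead whether some chosen feature of the runs is unbounded, such as one component or the number of reversals. He placed a class of these questions in ExpSpace and asked how far the method extends.

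Later work gave logics for such properties [BS11, LPS13] and bounds in terms of the geometric dimension [CGO+26]. For runs that must end in a given configuration, downward closures are computable [HMW10], and general classes of unboundedness problems are decidable [CHZ18, ASSZ24].

**Regular unboundedness.** These results ask for a fixed number of quantities to be large, or for a large pattern to occur somewhere in a run. The general theory of boundedness for finite automata goes further. Its models are ωBS-automata [BC06] and regular cost functions [Col09], and its logics are weak MSO with the unbounding quantifier [Boj11] and cost MSO [Col13]. There one may require that *every* phase of some kind be long, however many such phases the run has, and that all phases of another kind be short.

For a VASS this changes the problem. Lengthening one phase consumes resources, producing them takes further phases, and those must be long as well. To our knowledge, decidability of these properties for VASS has not been established before.

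**Our contribution.** We add cost counters to a VASS and obtain the following results.

1. The existence of an infinite run satisfying an ωBS condition is ExpSpace-complete. The same holds when the bounds are uniform over a sequence of runs. Both problems are in PSpace when the dimension and the number of cost counters are fixed (Theorem 4.4).
2. It is decidable whether a VASS has runs between two given configurations in which all measured phases are arbitrarily long (Theorem 5.3).
3. Consequently, model checking VASS against weak MSO+U is decidable, and Prompt LTL model checking is ExpSpace-complete. Boundedness of regular cost functions is decidable over reachability languages, and domination is decidable over coverability languages (Section 6).

Our witnesses are pseudo-runs in the sense of [Dem10], but they have unboundedly many loops, and these loops are nested. In an infinite run their effects must be compensated separately at each order of magnitude. The key step is Lemma 3.3, which bounds the number of orders *independently of the number of control states*. This independence is what allows Rackoff's induction, which stores doubly exponentially many values in the control states.

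Several ingredients are borrowed. Nested loops as witnesses of unboundedness come from the work of Leung [Leu91] and Simon [Sim94] on distance automata. Lemma 3.2 is a form of the translation from automata to expressions in [BC06, Col09], which we reprove to control the nesting depth. Iterated computations of supports, as in Lemma 3.3, occur in [KS88, Zul20]. Section 5 adapts the decomposition method of [May84, Kos82, Lam92].

## 2 Preliminaries

In this section we define the three problems and prove two lemmas about sequences of runs. Vectors are compared componentwise.

### 2.1 VASS with cost counters

**Runs.** A VASS of dimension $d$ has a finite set $Q$ of control states and a finite set $\delta$ of transitions. Each transition leads from a state to a state and has an *effect* in $\mathbb Z^d$, written in binary. The $d$ coordinates are called *components*. We write $\|\delta\|\ge1$ for a bound on the absolute values in the effects.

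A *path* is a sequence of consecutive transitions, and its effect is the sum of their effects. It is *closed* if it ends in its first state. It is a *run* from $(q,x)$ if it starts in $q$ and, applied to $x$, stays in $\mathbb N^d$.

**Cost counters.** A *cost VASS* has in addition some *accepting* transitions and $m\ge1$ *counters*, each of type B or S. A transition increments, resets or ignores each counter. Counters start at 0 and never block a transition. A reset *records* the value it erases.

A path is *$(k,n)$-legal* if no B-counter exceeds $k$ and every value recorded by an S-counter is at least $n$. An infinite run is *accepting* if it contains infinitely many accepting transitions. Given an initial configuration $(q_0,x_0)$, we consider three problems.

- **Uniform problem.** Is there $k$ such that, for every $n$, some accepting run is $(k,n)$-legal?
- **Limit problem.** Is there an accepting run in which every counter is reset infinitely often, the B-counters are bounded, and the values recorded by each S-counter tend to infinity?
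- **Target problem.** Given a target configuration and no B-counters, is there for every $n$ a $(0,n)$-legal run to the target?

The *covering version* of the uniform problem asks for finite runs that cover a given configuration. It reduces to the uniform problem by adding a transition that subtracts this configuration, followed by an accepting self-loop.

For the limit problem we assume that all accepting runs reset every counter infinitely often. The usual degeneralization of Büchi conditions achieves this with $m+1$ copies of $Q$.

**Refinements.** Let $F$ be a set of components. A *refinement outside $F$* stores in the control states the values of the B-counters and of the components outside $F$, up to some bound. It then has no B-counters. A closed path of a refinement has effect zero outside $F$, and it resets every B-counter that it increments.

### 2.2 Families of runs

A *status* is a set of S-counters. An *annotated state* is a pair $(q,\beta)$ of a control state and a status.

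Consider a path, and start the S-counters of $\beta$ at $n$ and the other S-counters at 0. The path is *$n$-good from $\beta$* if the S-counters record only values at least $n$. It is *$n$-good from $\beta$ to $\beta'$* if, moreover, all counters of $\beta'$ end with a value at least $n$. Good paths compose. We use the same terms for annotated states.

A *family* is an infinite sequence of paths. It is *good* if its $i$th path is $n_i$-good for some numbers $n_i\to\infty$. We freely pass to subfamilies, that is, to infinite subsequences.

**Lemma 2.1.** *Cut every path of a good family into the same finite number of factors. On a subfamily, one can choose statuses at the cut points so that each family of factors is good.*

*Proof.* Start the counters of the initial status at $n_i$. On a subfamily, the value of each S-counter at each cut point is either constant or tends to infinity. Take as status the set of counters of the second kind. Restarting one of the other counters from 0 lowers its later values by a bounded amount only. ∎

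**Lemma 2.2.** *Consider a good family of runs that start in the same control state and with the same values outside $F$. Then, on a subfamily, one of the following holds.*

1. *The components outside $F$ are bounded.*
2. *The runs factor as $u_iv_iw_i$, and the components outside $F$ are bounded along $u_iv_i$. The runs $u_i$ end in a fixed control state with fixed values outside $F$. The paths $v_i$ are closed, and outside $F$ they have a fixed effect that is nonnegative and nonzero. The three families are good, with the same status before and after $v_i$.*

*Proof.* Suppose that (1) fails on all subfamilies. Then for each $M$, almost all runs exceed $M$ outside $F$. Mark the first position where this happens. For fixed $M$, the control state and the values outside $F$ at that position range over a finite set.

By a diagonal extraction we may assume that, for each $M$, these data are eventually constant, and that each S-counter at that position is eventually constant or tends to infinity. As in Lemma 2.1, this defines a status for each $M$.

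The vectors attached to the various $M$ are unbounded. By Dickson's lemma there are $M<M'$ with the same control state, the same status, and comparable but distinct vectors, the later one being larger. Cut at these two positions. ∎

## 3 Witnesses for Regular Unboundedness

In this section we characterize the uniform and limit problems by finite objects whose loops have nesting depth at most
$$h=2m(d+1)+1.$$

### 3.1 Schemes

*Schemes* lead from an annotated state to an annotated state. They are built by concatenation and the following rules.

- The empty word leads from $(q,\beta)$ to $(q,\beta')$ whenever $\beta'\subseteq\beta$.
- Let $t$ be a transition from $q$ to $q'$ that resets the set $R$ of S-counters. Then $t$ leads from $(q,\beta)$ to $(q',\beta\setminus R)$, provided that $R\subseteq\beta$.
- Let $\sigma$ lead from $(q,\beta)$ to itself and reset every B-counter that it increments. Then the *loop* $[\sigma]$ leads from $(q,\beta)$ to $(q,\beta\cup R)$, where $R$ is the set of S-counters that $\sigma$ increments and does not reset.

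The *skeleton* of a scheme is the path obtained by erasing the brackets. The *effect* of a scheme is that of its skeleton, and its *size* counts transitions and brackets. The *depth* of an occurrence of a transition is the number of loops around it. The *height* of a scheme is its largest nesting of loops. We write $\sigma\langle n\rangle$ for the path in which every loop is iterated $n$ times.

A scheme of a refinement is also a scheme of the original cost VASS. Its loops have effect zero outside $F$.

**Lemma 3.1.** *Let $\sigma$ lead from $a$ to $b$. Iterating every loop at least $n\ge1$ times gives a path that is $n$-good from $a$ to $b$. The values of the B-counters on all these paths have a bound that depends only on $\sigma$.*

*Proof.* Both claims follow by induction on $\sigma$. For the second, bound the number of increments of a B-counter in a factor without resets. A loop either contains no increment, or has a reset in each iteration. In the latter case such a factor meets at most two iterations. ∎

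### 3.2 Boxes

In this subsection and the next there are no B-counters, and we deal with paths rather than runs.

A *boxed graph* is a finite graph whose edges are labelled by transitions or by $\varepsilon$. It comes with sets of states called *boxes*, any two of which are nested or disjoint. Each box has a distinguished state, its *hub*, and three distinguished edges:

- the *entry edge* is the only edge entering the box, and it ends in the hub;
- the *exit edge* is the only edge leaving the box, and it starts in the hub;
- the *round edge* is the only other edge that ends in the hub.

Entry and exit edges cross the boundary of no other box. A *stay* is a factor of a path from an entry edge to the next exit edge of the same box. Between these two edges it consists of *rounds*, which are closed paths at the hub, each ending with its only use of the round edge. A path is *$n$-full* if each of its stays has at least $n$ rounds.

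**Lemma 3.2.** *For all annotated states $a,b$ there is a boxed graph $H$ with the following properties. Its boxes have nesting depth at most $2m$. Its states are labelled by annotated states. It has an initial state labelled $a$ and a final state labelled $b$, both outside all boxes. Moreover:*

1. *The label of every edge other than an exit edge is a scheme between the labels of its ends.*
2. *Every exit edge is labelled $\varepsilon$ and leads from some $(q,\gamma)$ to $(q,\gamma\cup R)$. Each 1-full round of that box increments all counters of $R$ and resets none of them.*
3. *For every $n$ there is $n'$ such that every path that is $n'$-good from $a$ to $b$ labels an $n$-full path of $H$ from the initial to the final state.*

By (1) and (2), the label of an $n$-full path from the initial to the final state is $n$-good. Bracketing the last round of each stay turns such a path into a scheme. So *a family that is good from $a$ to $b$ yields a scheme from $a$ to $b$ of height at most $2m$.*

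*Proof.* An *action* is the increment or the reset of a given counter. By induction on a set $\varphi$ of actions, we build a graph $H(a,\varphi,b)$ of nesting depth at most $|\varphi|$ for the paths that perform exactly the actions in $\varphi$. The graph $H$ is then the union of these graphs, with new initial and final states.

*Construction.* Let $K(\varphi)$ have a state $(p,\psi)$ for each annotated state $p$ and each $\psi\subseteq\varphi$. The set $\psi$ collects the actions performed so far. Its edges are the schemes given by the first two rules, restricted to actions in $\varphi$. In addition, for each $\chi\subsetneq\varphi$ and each $p'$, a fresh copy of $H(p,\chi,p')$ is linked by $\varepsilon$-edges from $(p,\psi)$ and to $(p',\psi\cup\chi)$.

The graph $H(a,\varphi,b)$ is a copy of $K(\varphi)$ with initial state $(a,\emptyset)$ and final state $(b,\varphi)$. If $\varphi\neq\emptyset$, we add one box for each annotated state $p=(q,\gamma)$. It consists of a hub labelled $p$ and a fresh copy of $K(\varphi)$. An $\varepsilon$-edge leads from the hub to the state $(p,\emptyset)$ of this copy, and the round edge leads back from $(p,\varphi)$.

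Let $R$ be the set of counters that $\varphi$ increments but does not reset. The entry edge of the box comes from the state $(p,\varphi)$ of the outer copy. The exit edge goes to its state $((q,\gamma\cup R),\varphi)$. Properties (1) and (2) follow by induction.

*Property (3).* The case $\varphi=\emptyset$ is clear. Let $n_0\ge2$ serve as $n'$ for all proper subsets of $\varphi$. Take a path with actions $\varphi$ that is $n'$-good from status $\beta$ to status $\beta'$, where $n'$ is large.

Cut it greedily as $w_1\cdots w_rw'$, where each $w_j$ is a shortest factor performing all of $\varphi$. Cut the last transition off each $w_j$. Every resulting *piece* is a single transition or has a set of actions smaller than $\varphi$.

The resets of a counter $c$ divide the path into *stretches*. A stretch that ends with a reset has at least $n'$ increments of $c$, and so does the last stretch if $c\in\beta'$. The only exception is the first stretch when $c\in\beta$. Call a piece *heavy* for a stretch if it contains at least $n_0$ of its increments.

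At each boundary between pieces, put $c$ in the status in two cases: the current stretch has had a heavy piece, or it is the first stretch and $c\in\beta$.

If $\varphi$ resets $c$, then a stretch of $c$ meets at most four pieces. So every stretch with $n'$ increments has a heavy piece. It follows that every piece is $n_0$-good between its end statuses. By induction, each piece can be read in $K(\varphi)$ along an $n$-full path.

If the last status contains $\beta'$, we are done. Otherwise some counter of $R$ has $n'$ increments and no heavy piece, so $2r+1\ge n'/n_0$. For large $n'$, some annotated state $p$ then occurs after more than $n$ of the factors $w_j$. Read the part between its first and last such occurrences in the box of $p$, and add $R$ to all later statuses. The later pieces remain good, because they reset no counter of $R$. The last status now contains $\beta'$. ∎

### 3.3 Balancing the loops

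A scheme $\tau$ is *balanced* if, for each $j$, the transitions at depth $j$ have a nonnegative total effect $e_j$. The effect of $\tau\langle n\rangle$ is then $\sum_j n^je_j\ge e_0$, for every $n\ge1$.

For example, let $a$, $b$, $r$, $e$ be transitions with effects $(-1,0)$, $(0,-1)$, $(1,0)$, $(0,1)$. Then $[[e]\,[b]\,r]\,[a]$ is balanced. A phase $a^n$ is paid for by $n$ phases $b^nr$, which in turn are paid for by $n^2$ uses of $e$.

**Lemma 3.3.** *Let $z\in\mathbb N^d$. Suppose that a family of closed paths is good from $a$ to $a$, and that each of them has effect at least $z$ and contains an accepting transition. Then there is a balanced scheme from $a$ to $a$ of height less than $h$ whose part at depth 0 has effect at least $z$ and contains an accepting transition.*

*Proof.* Take $H$ from Lemma 3.2 with $b=a$, and give each edge the effect of its label as its weight. Add an $\varepsilon$-edge of weight $-z$ from the final to the initial state. At the initial state, add for each component an $\varepsilon$-self-loop that decrements it.

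The family now gives closed paths of weight zero at the initial state that are $n_i$-full, with $n_i\to\infty$. We may assume that they all use the same set $E$ of edges. Let $C$ be the cone of nonnegative rational circulations on $E$ of weight zero. It is finitely generated.

Put $\mathcal B_0=\emptyset$. For $i\ge1$, call an edge *allowed at step $i$* unless it is the entry edge of a box outside $\mathcal B_{i-1}$. Let $T_i$ be the largest support of an element of $C$ that uses only allowed edges. Let $\mathcal B_i$ be the set of boxes whose round edge is in $T_i$. Both sequences are nondecreasing.

*Claim 1: eventually $T_i=E$.* Let $\mathcal B'$ be the set of boxes that have their entry edge in $E$ and belong to no $\mathcal B_i$. A generator of $C$ that uses no entry edge of $\mathcal B'$ has its support in some $T_i$. It therefore uses no round edge of $\mathcal B'$.

Hence, on all of $C$, the number of rounds of boxes in $\mathcal B'$ is at most a constant times their number of entries. The $n_i$-full paths contradict this unless $\mathcal B'$ is empty. So all edges of $E$ are eventually allowed, and the claim follows.

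*Claim 2: $T_h=E$.* Let $V_i\subseteq\mathbb Q^d$ be spanned by the weights of the cycles in $T_i$. Some circulation of weight zero has support exactly $T_i$. Adding a large multiple of it shows that every vector of $V_i$ is the weight of a nonnegative circulation within $T_i$.

The spaces $V_i$ are nondecreasing. So $V_i=V_{i+2m}$ for some $i$ with $1\le i\le 2md+1$.

Suppose that a box first appears in $\mathcal B_j$, where $i<j\le i+2m$. Take a simple cycle in $T_j$ through its round edge. This cycle stays inside the box, and its weight lies in $V_i$. If it were allowed at step $j-1$, we could cancel its weight within $T_i$, and the box would belong to $\mathcal B_{j-1}$. So the cycle enters a strictly smaller box that first appears in $\mathcal B_{j-1}$.

A box first appearing in $\mathcal B_{i+2m}$ would thus give $2m+1$ nested boxes, which is impossible. The two sequences are therefore constant from step $i+2m\le h$ on. Claim 1 gives $T_h=E$.

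*Construction of the scheme.* Depth $j$ will use exactly the edges of $T_{h-j}$ and will have total weight zero. For depth 0, take an Euler path at the initial state for an integer element of $C$ with support $E$.

Suppose that depth $j$ has been built. The box of every stay opened at depth $j$ belongs to $\mathcal B_{h-j-1}$. In particular, there is no such stay when $j=h-1$, and we stop there.

Otherwise each of these boxes has a round that is a simple cycle in $T_{h-j-1}$. In every stay opened at depth $j$, insert such a round as a loop just before the exit edge.

Next choose an integer element of $C$ with support $T_{h-j-1}$ that dominates the sum of the inserted rounds. Decompose the difference into simple cycles. Base each cycle at one of its states that lies in the fewest boxes, so that all its stays are complete. Insert it as a loop at an occurrence of that state at depth $j$. Such an occurrence exists because $T_{h-j-1}\subseteq T_{h-j}$. At a hub, keep the inserted round last.

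In the result, every exit edge directly follows a loop made of 1-full rounds of its box. By Lemma 3.2(1) and (2), the labels form a scheme. The added edges have nonpositive weights, so the scheme is balanced. Depth 0 uses all of $E$, including the edge of weight $-z$ and an accepting transition. ∎

### 3.4 Witness characterization

**Definition 3.4.** A *stem* is a scheme from $(q_0,\emptyset)$ of height at most $h$ in which some outermost loops are designated as *pumps*. Each pump *frees* a nonempty set of components that were not yet free, and these are free from the end of the pump on. We require:

- **(W1)** Along the skeleton, started at $x_0$, each component is nonnegative as long as it is not free.
- **(W2)** Every loop has nonnegative effect on the components that are not free when it begins. Every pump has positive effect on the components that it frees.

A *witness* is a stem of the form $\sigma[\tau]$, where $[\tau]$ is not a pump, and $\tau$ is balanced and contains an accepting transition. Let $I_\tau$ be the set of components on which some loop inside $\tau$ has negative effect. The witness is *strict* if the part of $\tau$ at depth 0 has positive effect on $I_\tau$.

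**Lemma 3.5.** *Consider a family of runs from $(q_0,x_0)$ that is good from $\emptyset$, and along which the B-counters are bounded. Then there is a stem $\sigma$, ending in some $(q,\beta)$ with a set $F$ of free components, such that the runs of a subfamily have suffixes with the following properties.*

- *They start in $q$, with the values outside $F$ that the skeleton of $\sigma$ reaches.*
- *They are bounded outside $F$.*
- *They are good from $\beta$, with the same final status as the original family if there is one.*

*Proof.* Store the B-counters in the control states. Begin with the empty stem and $F=\emptyset$, and apply Lemma 2.2. In case (1) we are done.

In case (2), the $u_i$ and $v_i$ are paths between fixed states of one refinement outside $F$. Lemma 3.2 yields schemes $\sigma_u,\sigma_v$ of this refinement between the same states. Append $\sigma_u[\sigma_v]$, where the new loop is a pump that frees the components outside $F$ which $v_i$ increases. Conditions (W1) and (W2) hold. Continue with the family $(w_i)$. This happens at most $d$ times. ∎

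For the limit problem, a finite prefix of the run is irrelevant to the counters. Let $\mathcal V^\circ$ be the cost VASS that starts in a copy of $\mathcal V$ without counter actions and without accepting transitions. Each state of the copy gets a self-loop that increments all S-counters, and a transition to the corresponding state of $\mathcal V$. Both have effect zero. The limit problem has the same answer for $\mathcal V$ and $\mathcal V^\circ$.

**Theorem 3.6.** *(I) The uniform problem has a positive answer for $\mathcal V$ if and only if $\mathcal V$ has a witness. (II) The limit problem has a positive answer for $\mathcal V$ if and only if $\mathcal V^\circ$ has a strict witness.*

*Proof.* **From witnesses to runs.** Fix $n\ge1$ and a witness $\sigma[\tau]$. Iterate the loops of $\sigma$ other than pumps $n$ times, and append $\tau\langle n\rangle$.

By (W2), a component that is not yet free is at least as large as in the skeleton, hence nonnegative. After $M$ iterations of a pump, the components that it frees are at least $M$. Choose these numbers $M\ge n$ from the last pump to the first, each large enough for the rest of the path.

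We obtain a run that ends with $\tau\langle n\rangle$. This factor has nonnegative effect, so it can be repeated forever. By Lemma 3.1, the resulting accepting run is $(k,n)$-legal for some $k$ independent of $n$.

If the witness is strict, do this for $n=1$, and let $y$ be the vector before $\tau\langle1\rangle$. For every $n$, the path $\tau\langle n\rangle$ is a run from each vector above $y$ that is large enough on $I_\tau$. Its effect is nonnegative, and it is positive on $I_\tau$.

So we can repeat $\tau\langle1\rangle$ until $\tau\langle2\rangle$ becomes possible, then repeat $\tau\langle2\rangle$ until $\tau\langle3\rangle$ becomes possible, and so on. By Lemma 3.1 this run solves the limit problem.

**From runs to witnesses, (I).** Apply Lemma 3.5 to a family of accepting runs, the $n$th being $(k,n)$-legal. The suffixes are paths of one refinement outside $F$, and the $i$th is $n_i$-good from $\beta$.

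By Dickson's lemma, the $i$th suffix has two positions, both just after accepting transitions, such that:

- they have the same state in the refinement;
- they have the same set $\gamma$ of S-counters with value at least $n_i/2$;
- the second vector is at least the first.

On a subfamily, the state and $\gamma$ do not depend on $i$. The factors before the first position form a family that is good from $\beta$ to $\gamma$. Lemma 3.2 turns it into a scheme, which we append to the stem. The factors between the two positions are good from $\gamma$ to $\gamma$, and Lemma 3.3 with $z=0$ gives $\tau$. All of this takes place in the refinement, so (W1) and (W2) hold.

**From runs to witnesses, (II).** Store the B-counters of the given run in the control states. Call $(q,\beta,x,I)$ *recurrent* if the following hold.

- (a) For every $M$, some reachable configuration in state $q$ is at least $M$ on $I$ and at least $x$ outside $I$.
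- (b) Some family of closed runs at $q$ is good from $\beta$ to $\beta$. Each of them contains an accepting transition and starts with the values of $x$ outside $I$. Its effect is zero outside $I$ and positive on $I$.

In the given run, choose infinitely many positions just after accepting transitions and in the same state, along which each component and each S-counter is constant or strictly increasing. The factors between these positions give a recurrent tuple, with $I$ and $\beta$ the increasing components and counters.

Take a recurrent tuple with $I$ maximal, and apply Lemma 2.2 to its family with $F=I$. Suppose that case (2) holds, and let $J$ be the set of components outside $I$ that $v_i$ increases. For large $j$, the path $(u_iv_iw_i)^ju_iv_iv_iw_i$ has positive effect on $I\cup J$ and effect zero elsewhere. It is a run when the initial values on $I$ are large enough. These paths give (b) for $I\cup J$, and iterating one of them gives (a). This contradicts maximality.

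So the closed runs lie in one refinement outside $I$. Apply Lemma 3.3 to it, with $z$ the characteristic vector of $I$. We obtain $\tau$ with $I_\tau\subseteq I$.

Finally, execute the runs from (a) in the first part of $\mathcal V^\circ$, iterate the self-loop $M$ times, and move to $q$. This family is good from $\emptyset$ to $\beta$. Lemma 3.5, followed by Lemma 3.2 for the bounded suffixes, gives a stem $\sigma$ that ends in $(q,\beta)$. All components of $I$ are free after $\sigma$, since they are unbounded in the family. The components that are not free end with values at least $x$. Hence $\sigma[\tau]$ is a strict witness. ∎

## 4 ExpSpace Upper Bound

In this section we bound the size of witnesses. As in [Rac78, Dem10], the induction needs a more general notion. A *generalized* stem or witness may start from any annotated state, any vector and any set of free components. Condition (W1) is required only for a given set of *tracked* components. We put $N=2|Q|\,\|\delta\|$.

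### 4.1 Witnesses with small values

For $M\ge2$, call a subset of $\mathbb Z^r$ *$M$-simple* if it is a finite union of linear sets whose bases and periods have entries in $[-M,M]$. There are at most $(2M+1)^r$ different periods.

**Lemma 4.1.** *(a) Intersecting an $M$-simple set with $O(r)$ constraints of the form "a sum of coordinates is at least 0" or "at least 1" gives an $M^{O(r^2)}$-simple set.*

*(b) Label the edges of a graph with at most $M$ nodes by $M$-simple sets. The sums obtained by picking one vector on each edge of a path between two given nodes form an $M^{O(r)}$-simple set.*

*Proof.* (a) We use Pottier's bound [Pot91]. If the rows of a system of $\ell$ linear equations, right-hand sides included, have 1-norm at most $A$, then its solutions over $\mathbb N$ form a finite union of linear sets with bases and periods of 1-norm at most $(1+A)^\ell$.

For each linear set, slack variables turn the constraints into $O(r)$ equations on the coefficients of the periods, with $A=M^{O(r)}$.

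(b) Split each edge into its linear sets, and take a path. Mark one visit to each node that it visits. For each period available along it, mark one edge that provides this period. Remove simple cycles between consecutive marks until a path of length $M^{O(r)}$ remains.

Take as base the sum of the bases along the remaining path. Take as periods the available periods and the sums of bases along the removed cycles. This linear set contains the original sum. Each of its elements is a sum along a path, because the cycles can be reinserted any number of times. ∎

**Lemma 4.2.** *There is $e=2^{\mathrm{poly}(d,m)}$ with the following property. Suppose that, along the skeleton of a generalized witness, the tracked components stay below $M$ as long as they are not free. Then there is a generalized witness with the same starting data and of size at most $(NM)^e$. It is strict if the original one is.*

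*The same holds for generalized stems. In that case we preserve the final annotated state, the final set of free components, and the final values of the tracked components that are not free.*

*Proof.* A *node* consists of the following data:

- an annotated state;
- the set of free components;
- the values, below $M$, of the tracked components that are not free;
- the counter actions seen since the current loop began, and whether an accepting transition was seen.

There are $(NM)^{O(d+m)}$ nodes. The *vector* of a scheme lists its size and its effect at each depth. It has $r=1+d(h+1)$ coordinates.

For two nodes and $j\le h$, consider the vectors of the schemes of height at most $j$ that lead from one node to the other and respect (W2). They are the sums along paths in a graph on the nodes. An edge of this graph is an empty scheme, a transition or a loop.

The label of a loop edge is obtained from the sets for height $j-1$. We take a union over the possible nodes at the end of the body, impose the constraints of (W2), shift the depths by one, and add 2 to the size.

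Pumps, which enlarge the set of free components, are extra edges at the outermost level. So is the final loop, for which we also impose that $\tau$ is balanced and has seen an accepting transition. For strictness, fix $I_\tau$. Require nonnegative effect outside $I_\tau$ for the loops inside $\tau$, and positive effect on $I_\tau$ at depth 0.

All constraints have the form allowed in Lemma 4.1(a). Each level of nesting thus raises the bound to a power $r^{O(1)}$. All sets are therefore $(NM)^e$-simple for some $e=(d+m)\,r^{O(h)}$. A nonempty simple set contains one of its bases, whose first coordinate is a size. ∎

### 4.2 Bounding the size of witnesses

**Lemma 4.3.** *If there is a witness, then there is one of size at most $N^{2^{\mathrm{poly}(d,m)}}$. The same holds for strict witnesses.*

*Proof.* Let $f(i)$ be the supremum of the sizes of smallest generalized witnesses, over all starting data with at most $i$ tracked components for which a witness exists. The strict case is identical. Lemma 4.2 gives $f(0)\le N^e$.

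Take a generalized witness with $i\ge1$ tracked components, and put $M=\|\delta\|f(i-1)$. If Lemma 4.2 applies with this $M$, we get size at most $(NM)^e$. Otherwise, consider the first position of the skeleton at which some tracked component $c$ is at least $M$ and is not free.

Unroll the loops around this position, from the outermost to the innermost. That is, replace $[\alpha]$ by $\alpha[\alpha]$ and follow the position into the first copy. If $[\alpha]$ is a pump or the final loop, the second copy keeps that role.

The result is again a generalized witness. Indeed, $\alpha$ leads from an annotated state to itself. Its effect is nonnegative on the components that are not free, so the extra copy preserves (W1). The height does not grow, and the skeleton up to the chosen position is unchanged.

That position now lies outside all loops. Unless it is the initial position, it is preceded by a stem with small values and one transition. Lemma 4.2 shortens this stem to size $(NM)^e$.

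The position is followed by a generalized witness. Stop tracking $c$, and replace this witness by one of size at most $f(i-1)$. Since $c$ starts at $M$ or more, it stays nonnegative along the new skeleton. Hence
$$f(i)\le\bigl(N\|\delta\|f(i-1)\bigr)^e+1+f(i-1),$$
and $f(d)\le N^{2^{\mathrm{poly}(d,m)}}$. ∎

**Theorem 4.4.** *(I) The uniform problem and the limit problem are ExpSpace-complete. They can be solved in space $2^{\mathrm{poly}(d,m)}$ times a polynomial in the size of the input. (II) For fixed $d$ and $m$, both are in PSpace.*

*Proof.* By Theorem 3.6 it suffices to guess a witness, or a strict witness, of the size given by Lemma 4.3. We guess it symbol by symbol.

We store the current vector, the annotated state and the set of free components. For each of the at most $h$ open loops we store its initial annotated state, its effect and its actions. For the final loop we also store the effect at each depth and the set $I_\tau$. The number of bits in every stored value is within the stated bound, and Savitch's theorem removes the nondeterminism.

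Control-state reachability reduces to both problems by adding an accepting self-loop. It is ExpSpace-hard [Lip76]. ∎

## 5 Runs with a Prescribed Target

In this section there are no B-counters. Surplus values can no longer be ignored, since the run must end in the target.

Negative instances of the target problem are recursively enumerable. For fixed $n$, the counters can be capped at $n$ and stored in the control states, and VASS reachability is decidable [May84, Kos82]. We therefore only need checkable certificates for the positive instances.

### 5.1 Chains

A *cell* consists of a set $I$ of components, a strongly connected boxed graph $K$, and a *base* state $p$ outside all boxes of $K$. Each state of $K$ carries a control state and values in $\mathbb N$ for the components outside $I$, consistently with the edge labels. A closed path at $p$ is *$n$-saturated* if it is $n$-full and uses every edge at least $n$ times.

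A *pattern* is a vector over $\mathbb N\cup\{\omega\}$. A vector *matches* it if they agree on its finite entries.

A *chain* is a sequence of transitions and cells whose control states fit together, with a pattern at both ends and between any two neighbours. The two patterns around a cell agree with its base state outside $I$. An *instance* of the chain is a path obtained by replacing each cell by the label of a closed path at its base.

The *system* of a chain has an unknown vector for each pattern and an unknown multiplicity for each edge of each cell. Its equations say that:

- each vector matches its pattern;
- the multiplicities in each cell form a circulation;
- consecutive vectors differ by the effect of the transition or circulation between them.

Replacing all constants by 0 gives the *homogeneous* system. We consider three conditions.

- **(C1) Safety from $\beta$ to $\beta'$.** For every $n$ there is $n'$ such that all instances made of $n'$-saturated paths are $n$-good from $\beta$ to $\beta'$.
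- **(C2) Pumpability.** For every cell, with patterns $x$ before and $y$ after it, and for every $n$, there are two $n$-full closed paths $u,v$ at its base. The path $u$ is a run from a vector matching $x$, and it increases every component of $I$ on which $x$ is finite. The path $v$ is a run into a vector matching $y$, and it decreases every component of $I$ on which $y$ is finite.
- **(C3) Flexibility.** The system has a solution over $\mathbb N$. For every $n$, the homogeneous system has a solution over $\mathbb N$ that is positive on all edges and all $\omega$-entries, and in which each box has at least $n$ times as many rounds as entries.

A *certificate* is a chain from the initial to the target configuration that is safe from $\emptyset$ to $\emptyset$, pumpable and flexible.

**Lemma 5.1.** *If there is a certificate, the target problem has a positive answer.*

*Proof.* By (C1) it suffices to find, for every $n$, an instance made of $n$-saturated paths that is a run to the target.

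First take a positive integer circulation on a cell in which each box has at least $n$ times as many rounds as entries. It is the Parikh vector of an $n$-full closed path at the base. To see this, take an Euler path, and for each box redistribute its rounds among its stays. Moving a round changes no other stay's number of rounds.

Let $g$ solve the system. For each cell take $u,v$ as in (C2). Let $g'$ be a large multiple of a homogeneous solution for $n+1$. For each cell, let $f$ be the circulation given by $g'$ minus the Parikh vectors of $u$ and $v$. Write $g'_x,g'_y$ for the vectors of $g'$ around the cell, and $\Delta$ for effects.

If the multiple is large enough, the following hold for every cell.

- Both $f$ and $f+g$ are at least $n$ on every edge, and each box has at least $n$ times as many rounds as entries in both. So they are the Parikh vectors of $n$-saturated closed paths $w$ and $w'$.
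- Both $g'_x+\Delta(u)$ and $g'_y-\Delta(v)$ are positive on $I$.

Replace the cell by $u^Mw'w^{M-1}v^M$. The resulting instance corresponds to the solution $g+Mg'$. We check that it is a run for large $M$. Single transitions connect nonnegative vectors, and the components outside $I$ are stored in the states of the cell.

Consider $u^M$. On the finite entries of $x$ it is a run by (C2). On the $\omega$-entries it stays within bounded distance of the segment from $Mg'_x$ to $M(g'_x+\Delta(u))$, and both ends tend to infinity. The factor $v^M$ is symmetric.

On $I$, the factor $w'w^{M-1}$ stays within bounded distance of the segment from $M(g'_x+\Delta(u))$ to $M(g'_y-\Delta(v))$. Again both ends tend to infinity. ∎

### 5.2 Extracting a chain

A family of runs *follows* a chain if its runs are instances of the chain with two further properties. The closed paths in the $i$th run are $n_i$-saturated, with $n_i\to\infty$. The intermediate vectors match the patterns and tend to infinity on their $\omega$-entries.

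**Lemma 5.2.** *Every family of finite runs that is good from $(q,\beta)$ to $(q',\beta')$ has a subfamily following a pumpable chain that is safe from $\beta$ to $\beta'$.*

*Proof.* Let $I$ be a set of components outside which the family is bounded. We argue by induction on $|I|$, for all cost VASS at once. Pass to a refinement outside $I$. By Lemma 3.2, the runs of a subfamily label $n_i$-full paths of one boxed graph $H$, with $n_i\to\infty$.

*Step 1: cutting the paths.* We claim that, on a subfamily, these paths factor in the same way into single edges and closed paths, such that each family of closed factors has two properties:

- it uses a fixed set of edges, each a number of times that tends to infinity;
- it is based at a fixed state that lies in the fewest boxes among the states it visits.

Use induction on the number of edges used. We may assume that the ends and the set of edges are fixed, and that the number of uses of each edge is constant or tends to infinity. If it is constant for some edge, cut at the occurrences of that edge.

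Otherwise let $p$ be a visited state that lies in the fewest boxes. The parts before the first and after the last visit to $p$ use fewer edges. On a subfamily, the part between them either has the required form, or uses fewer edges, or has an edge with a constant number of uses. The last two cases are treated as before. This proves the claim.

*Step 2: a safe chain.* Each family of closed factors defines a cell. Its boxes are those whose entry edge it uses, and its base lies outside them. So all stays opened in a closed factor are completed in it, and the factors are increasingly saturated. Drop the single edges labelled $\varepsilon$, and choose the patterns on a subfamily. The family follows the resulting chain.

Now replace each cell by any $n$-saturated closed path. We obtain a path of $H$. A stay inside a cell has at least $n$ rounds. Any other stay has entry and exit edges that are single edges of the factorization. In the original paths its number of rounds tends to infinity, so some cell within it contains its round edge. It therefore has at least $n$ rounds too. The path is $n$-full and hence $n$-good, so the chain is safe.

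*Step 3: cells that are not pumpable.* If $I=\emptyset$, empty paths satisfy (C2). Suppose that, for some cell and some $n$, the path $u$ does not exist. The case of $v$ is symmetric under reversal.

Add to the states of the cell the numbers of rounds in the current stays, capped at $n$. This gives a VASS on the components in $I$ whose closed paths at $p$ are exactly the $n$-full ones. Let $D$ be the downward closure of the set of configurations that are reachable from $p$ with some vector below the pattern $x$. By monotonicity, $D$ is closed under transitions. Almost all closed factors of our family are runs within $D$.

For a configuration $c$ and a set $Z\subseteq I$, write $c+\mathbb N^Z$ for the configurations obtained by increasing components in $Z$. The property $c+\mathbb N^Z\subseteq D$ is preserved by transitions. Along each closed factor we can thus choose nondecreasing sets $Z$, each maximal with this property at its configuration.

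The set $D$ is a finite union of ideals. By maximality, the components outside $Z$ are bounded by the largest finite entry of these ideals. The last set $Z$ is not $I$, since otherwise $u$ would exist.

So each closed factor splits into at most $|I|$ parts, separated by single edges. Along each part some component of $I$ stays below a constant. On a subfamily, the number of parts, these components and the separating edges are fixed.

View the cell as a cost VASS with new S-counters. For each box, one counter is incremented on the round edge and reset on the exit edge. For each edge, one counter is incremented on that edge. A closed path at $p$ is $n$-saturated exactly when it is $n$-good from $\emptyset$ to the set of edge counters.

By Lemma 2.1, the parts form good families. Each of them is bounded outside a proper subset of $I$, so the induction hypothesis gives safe and pumpable chains for them. Substitute their concatenation, with the separating edges, for the cell. Sufficiently saturated instances of this concatenation are as saturated as we wish in the old cell. So the whole chain remains safe. Do this for every cell that is not pumpable. ∎

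**Theorem 5.3.** *The target problem is decidable.*

*Proof.* A positive instance gives a good family of runs to the target. By Lemma 5.2, a subfamily follows a safe and pumpable chain. Its $i$th run gives a solution $g_i$ of the system. For every $n$ and all large $j$, the difference $g_j-g_1$ is a homogeneous solution as required in (C3). Together with Lemma 5.1, this shows that the positive instances are exactly those with a certificate.

It remains to see that the three conditions are decidable.

Condition (C1) fails exactly when, for some $k$ and every $n$, some instance made of $n$-saturated paths records a value at most $k$. This is the covering version of the uniform problem in dimension 0. The S-counters express saturation, and a B-counter measures a guessed stretch between resets.

The existence of $u$ for all $n$ in (C2) is also an instance of the covering version. Keep only the components of $I$ on which $x$ is finite, and ask to cover their values plus one in the base state. The path $v$ is treated in the reversed graph. Theorem 4.4 decides all these questions.

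The first part of (C3) is an integer program. For integer $n$, solvability in the second part is the same over the reals, the rationals and, after scaling, the integers. It is also monotone in $n$. So the second part is expressible in the first-order theory of the reals, which is decidable.

We can therefore enumerate the certificates, in parallel with the search for some $n$ that admits no legal run to the target. ∎

## 6 Other Applications

In this section the transitions of a VASS carry letters, and we form products with automata.

**Logics on infinite runs.** An ωBS-automaton [BC06] is a finite automaton with B- and S-counters that accepts as in the limit problem. Weak MSO+U quantifies over finite sets of positions, and it has a quantifier stating that a formula holds for arbitrarily large finite sets. Every sentence of this logic effectively defines the language of an ωBS-automaton [Boj11]. Apply Theorem 4.4 to the negation of the specification.

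**Corollary 6.1.** *It is ExpSpace-complete whether a VASS has an infinite run accepted by a given ωBS-automaton. It is decidable whether all infinite runs of a VASS satisfy a given sentence of weak MSO+U, and for each fixed sentence this is in ExpSpace.*

The restriction to finite sets cannot be dropped, because full MSO+U is already undecidable over infinite words [BPT16].

Prompt LTL model checking asks for one bound on the waiting times of all prompt eventualities on all runs. By the alternating-colour technique [KPV09], no bound exists exactly when, for every $n$, some run can be coloured in alternating blocks of length at least $n$ so that a certain LTL formula of linear size fails. This is an instance of the uniform problem with one counter and exponentially many control states. Hardness already holds for LTL [Hab97].

**Corollary 6.2.** *Model checking VASS against action-based Prompt LTL is ExpSpace-complete.*

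**Cost functions.** A regular cost function is a map from finite words to $\mathbb N\cup\{\infty\}$ definable in cost MSO. By [Col09, Col13], it is effectively computed by a B-automaton and by an S-automaton, up to a change that preserves which sets of words have bounded value. The former has value at most $k$ on a word when some run keeps its counters at most $k$. The latter has value at least $n$ when some run checks only values at least $n$.

An S-automaton may also reset a counter without checking it. Such resets are removed by guessing them in advance and omitting the preceding increments.

We say that $g$ *dominates* $f$ over $L$ if $f$ is bounded on every subset of $L$ on which $g$ is bounded. This fails exactly when, for some $k$ and every $n$, some $w\in L$ has $g(w)\le k$ and $f(w)\ge n$. Theorems 5.3 and 4.4 give the following.

**Corollary 6.3.** *(I) It is decidable whether a regular cost function is bounded over the reachability language of a VASS. (II) Domination between regular cost functions is decidable over the coverability language of a VASS. It is in ExpSpace when $f$ is given by an S-automaton and $g$ by a B-automaton.*

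For example, let $L$ be a reachability language and $K$ a regular language. One can decide whether the words of $L$ are at bounded edit distance from $K$, and whether $L\subseteq K^0\cup\dots\cup K^n$ for some $n$.

**Values of components.** The following gadget records a lower bound on a component. It moves units one at a time to a fresh component while incrementing an S-counter, moves units back, and then resets the counter. The recorded value is at most the true value of the component, and it can be equal to it.

Calling the gadget infinitely often expresses that the component is unbounded along the run. Calling it after every step expresses that it tends to infinity. A complementary component with a guessed initial value expresses that it is bounded.

**Corollary 6.4.** *It is in ExpSpace whether a VASS has an infinite run, accepted by a given ωBS-automaton, on which prescribed components are bounded, others are unbounded, and others tend to infinity.*

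The covering version also recovers several bounds from [Dem10]. Simultaneous unboundedness calls the gadget once for each component. Reversal-boundedness and strong promptness need one S-counter. Weak reversal-boundedness counts reversals and calls the gadget at each counted reversal.

## 7 Concluding Remarks

We have shown that Rackoff's method extends from a fixed number of loops to all conditions expressed by B- and S-counters, with no loss in complexity. For runs with a prescribed target, boundedness of regular cost functions remains decidable.

Three questions remain open. First, the target problem is at least as hard as reachability, hence Ackermann-hard [CO21, Ler21], but our proof gives no upper bound. Second, we do not know whether domination is decidable over reachability languages. Third, reachability is now known to be decidable for pushdown VASS [GKM26], and it is natural to ask whether Theorem 5.3 extends to them.
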